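\documentclass[12pt]{amsart}
\usepackage{a4wide,amsfonts,amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}
\newtheorem{eg}[thm]{Example}

\newcommand{\bn}{\mathbf{n}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\sv}[1]{\langle #1\rangle}

\title{Wreath Macdonald polynomials and non-symmetric interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that Haiman's wreath Macdonald polynomials for the cyclic group of order $r$ are divided differences of ordinary non-symmetric Macdonald polynomials with parameters $(q^r,t/q)$. The same divided differences, applied to the non-symmetric interpolation Macdonald polynomials, solve a coloured interpolation problem on partitions, for which we prove a binomial formula and a duality. As applications we obtain Cherednik operators, constant term orthogonality and a combinatorial formula for the wreath Macdonald polynomials, as well as elementary proofs of their existence and integrality.
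\end{abstract}
\maketitle

\section{Introduction}

The non-symmetric interpolation Macdonald polynomials $G_\eta(x)=G_\eta(x_1,\ldots,x_n;Q,T)$ of Knop and Sahi \cite{Kn,S-int} are indexed by the compositions $\eta\in\cC_n:=(\Z_{\geq0})^n$. Attach to $\eta$ the point $\sv{\eta}$ with coordinates
\[
\sv{\eta}_i:=Q^{\eta_i}T^{-k_i(\eta)},\qquad
k_i(\eta):=\#\{k<i\mid \eta_k\geq\eta_i\}+\#\{k>i\mid\eta_k>\eta_i\}.
\]
Then $G_\eta$ is determined by three conditions: it has degree $|\eta|$, it contains $x^\eta$ with coefficient $1$, and it vanishes at $\sv{\zeta}$ for all $\zeta\neq\eta$ with $|\zeta|\leq|\eta|$. Its top homogeneous part is the non-symmetric Macdonald polynomial $E_\eta(x;Q,T)$. Much of the theory of symmetric Macdonald polynomials can be recovered from these two families by symmetrization. For instance, Sahi and Stokman \cite{SS} proved a duality for the $G_\eta$ and deduced from it Okounkov's duality \cite{Ok} for the symmetric interpolation polynomials.

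Haiman \cite{Ha} proposed a generalization of the Macdonald polynomials in which the symmetric groups are replaced by their wreath products with $\Z/r\Z$. These \emph{wreath Macdonald polynomials} have been studied with considerably heavier tools. Their existence and positivity were proved by Bezrukavnikov and Finkelberg \cite{BF} by quantization in positive characteristic. Their eigenoperators \cite{We,OSW}, evaluation formulas and reciprocity \cite{RW} were obtained from quantum toroidal and shuffle algebras. See \cite{OS} for a survey. To our knowledge, no counterpart of the non-symmetric theory has been available. We show here that the ordinary non-symmetric theory already plays this role, for all $r$ at once.

We first recall the definition. Let $\F:=\mathbb{Q}(q,t)$, and let $\Lambda$ be the $\F$-algebra of symmetric functions in $r$ alphabets, one for each \emph{colour} $c\in\{0,\ldots,r-1\}=\Z/r\Z$. Write $p_k^{(c)}$ for the power sums, and let $\sigma$ be the linear map on their span given by $\sigma p_k^{(c)}:=p_k^{(c-1)}$. Define an algebra automorphism $\Omega$ of $\Lambda$ by
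\[
\Omega\bigl(p_k^{(c)}\bigr):=\frac{1-q^k\sigma}{1-t^k\sigma}\,p_k^{(c)}.
\]
Fix $\bn=(n_0,\ldots,n_{r-1})\in(\Z_{\geq0})^r$ with sum $n$. Let $\cP_\bn$ be the set of partitions $\lambda$ with at most $n$ parts such that, for each $c$, exactly $n_c$ of the numbers $\lambda_j+n-j$ ($1\leq j\leq n$) are congruent to $c$ modulo $r$. These partitions have a common $r$-core $\kappa$. The increasing union of the sets $\cP_{\bn+(m^r)}$ ($m\geq0$) consists of all partitions with core $\kappa$. Such a partition has an $r$-quotient $(\lambda^{(0)},\ldots,\lambda^{(r-1)})$ of size $\|\lambda\|:=(|\lambda|-|\kappa|)/r$, see Section \ref{sec:div}. The products of Schur functions $\bs_\lambda:=\prod_c s_{\lambda^{(c)}}$, with the $c$th factor in the alphabet of colour $c$, form a basis of $\Lambda$. The wreath Macdonald function $P_\lambda\in\Lambda$ is characterized by
\begin{equation}\label{defP}
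P_\lambda\in\bs_\lambda+\sum_{\mu<\lambda}\F\,\bs_\mu,\qquad\quad
\Omega P_\lambda\in\sum_{\mu\geq\lambda}\F\,\bs_\mu .
\end{equation}
Here $\mu$ runs over the partitions of $|\lambda|$ with core $\kappa$, ordered by dominance. Conventions in the literature differ by a relabelling of the colours and by inversions of the parameters. The orientation of $\sigma$ is immaterial: replacing $\sigma$ by $\sigma^{-1}$ has the same effect on \eqref{defP} as inverting $q$ and $t$.

Let $c_1\geq\cdots\geq c_n$ be the sequence in which the colour $c$ occurs $n_c$ times, and let $W\subseteq S_n$ be its stabilizer. Giving the variable $z_i$ the colour $c_i$, we restrict $P_\lambda$ to a polynomial $P_\lambda(z;q,t)\in\Lambda_\bn:=\F[z_1,\ldots,z_n]^W$. Throughout the paper we put
\begin{equation}\label{dictionary}
Q:=q^r,\qquad T:=t/q,\qquad z_i=q^{c_i+1-n}x_i .
\end{equation}
For $\lambda\in\cP_\bn$ let $\gamma(\lambda)\in\cC_n$ be the unique composition $\gamma$ such that
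\[
\{r\gamma_i+c_i\}_{i=1}^n=\{\lambda_j+n-j\}_{j=1}^n,\qquad \gamma_i<\gamma_{i+1}\ \text{ if }\ c_i=c_{i+1},
\]
and set $e(\lambda):=\sum_c(c+1-n)|\lambda^{(c)}|$. Finally, consider the divided difference operator
\[
\partial:=\frac{1}{V}\sum_{w\in W}(-1)^{\ell(w)}w,\qquad\quad V(x):=\prod_{i<j,\ c_i=c_j}(x_j-x_i).
\]
Our main result is the following identity.
\vspace{.3cm}

\noindent
{\bf Theorem A.}
{\it For all $r$, all $\bn$ and all $\lambda\in\cP_\bn$ we have
\[
P_\lambda(z;q,t)=q^{e(\lambda)}\,\partial E_{\gamma(\lambda)}(x;q^r,t/q).
\]}

We prove this in Theorem \ref{THMmain}, without assuming that $P_\lambda$ exists. For $r=1$ it is the classical shift principle, which relates antisymmetric Macdonald polynomials at $(q,t/q)$ to symmetric ones at $(q,t)$, see \cite{MacAHA,Mar}. At the other extreme, for $\bn=(1^r)$, the operator $\partial$ is the identity. So every non-symmetric Macdonald polynomial is a wreath Macdonald polynomial with one variable of each colour.

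The substitution \eqref{dictionary} is dictated by interpolation. For $f\in\Lambda_\bn$ and $\mu\in\cP_\bn$, define $f(\overline{\mu})$ by substituting for the $z$-variables of colour $c$ the numbers
\[
\overline{\mu}_j:=q^{\mu_j}t^{1-j}\quad\text{ with }\quad \mu_j+n-j\equiv c \pmod r .
\]
Under \eqref{dictionary} these coloured points become Knop--Sahi points.
\vspace{.3cm}

\noindent
{\bf Theorem B.}
{\it Let $\lambda\in\cP_\bn$. Up to a scalar, $R_\lambda(z):=q^{e(\lambda)}\partial G_{\gamma(\lambda)}(x;q^r,t/q)$ is the only nonzero element of $\Lambda_\bn$ of degree at most $\|\lambda\|$ with $R_\lambda(\overline{\mu})=0$ for all $\mu\in\cP_\bn\setminus\{\lambda\}$ with $|\mu|\leq|\lambda|$. Moreover $R_\lambda(\overline{\mu})=0$ unless $\lambda\subseteq\mu$, and
\[
\frac{P_\lambda(z)}{P_\lambda(\overline{\kappa})}=\sum_{\mu\in\cP_\bn,\ \mu\subseteq\lambda}\frac{R_\mu(\overline{\lambda})\,R_\mu(z)}{R_\mu(\overline{\mu})\,P_\mu(\overline{\kappa})}.
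\]}

See Theorems \ref{THMinterp} and \ref{THMbinom}. The duality of the $R_\lambda$ pairs $\bn$ with the reversed vector $\bn^*:=(n_{r-1},\ldots,n_0)$, whose core we denote by $\kappa^*$. Let $a$ be an indeterminate. For $f\in\Lambda_\bn$ and $\mu\in\cP_{\bn^*}$, define $f(a/\overline{\mu})$ by substituting for the $z$-variables of colour $c$ the numbers $a/\overline{\mu}_j$ with $\mu_j+n-j\equiv r-1-c$.
\vspace{.3cm}

\noindent
{\bf Theorem C.}
{\it For $\lambda\in\cP_\bn$ and $\mu\in\cP_{\bn^*}$ we have
\[
\frac{R_\lambda(a/\overline{\mu})}{R_\lambda(a/\overline{\kappa^*})}=\frac{R_\mu(a/\overline{\lambda})}{R_\mu(a/\overline{\kappa})}.
\]}

This is part of Theorem \ref{THMduality}. It reduces to Okounkov's duality for $r=1$ and to the duality of \cite{SS} for $\bn=(1^r)$.

In Section \ref{sec:app} we use Theorem A to construct the eigenoperators of the $P_\lambda$ from Cherednik operators, to prove orthogonality on the torus, and to give a combinatorial formula for the Schur coefficients of $P_\lambda$. This formula has signs, and we do not obtain a new proof of positivity.

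The polynomials $\partial E_\gamma$ are not new. Up to a fixed factor they are Macdonald polynomials with prescribed antisymmetry \cite{BDF,Ba}. Their labelling by partitions through $r\gamma_i+c_i$ is taken from the work of Uglov and Takemura on spin models and $q$-wedges \cite{Ug,TU}. Nagao \cite{Na} matched the resulting eigenbasis of the $q$-Fock space with the fixed point basis for cyclic quiver varieties, and Wen \cite{We} matched the fixed point basis with the wreath Macdonald polynomials. So the two families were known to correspond under an isomorphism of modules. What Theorem A adds is that they are the same polynomials, and its proof uses neither result. Wreath interpolation polynomials, and the Macdonald--Koornwinder duality of the $P_\lambda$, appear in plethystic form in the work of Romero and Wen \cite{RW}.

\section{Non-symmetric Macdonald polynomials}\label{sec:prelim}

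In this section we state the known results that we use. We follow the conventions of \cite{SS}, with $(Q,T)$ in place of $(q,t)$. Note that $Q$ and $T$ are algebraically independent. A superscript $\circ$ indicates that $q$ and $t$ are inverted in the coefficients. We write $w_0$ for the longest element of $S_n$, and $\tau:=\sv{0}=(1,T^{-1},\ldots,T^{1-n})$.

The Demazure--Lusztig operators
\[
H_i:=T+\frac{x_i-Tx_{i+1}}{x_i-x_{i+1}}(s_i-1)\qquad(1\leq i<n)
\]
satisfy $(H_i-T)(H_i+1)=0$. Let $F$ stand for either $E$ or $G$. If $\eta_i=\eta_{i+1}$ then $F_\eta$ is $s_i$-invariant. If $\eta_i<\eta_{i+1}$ then
\begin{equation}\label{intertwiner}
F_{s_i\eta}=\Bigl(H_i+\frac{1-T}{1-u}\Bigr)F_\eta,\qquad u=\frac{\sv{\eta}_{i+1}}{\sv{\eta}_i},
\end{equation}
see \cite[Lem. 2.2]{S-bin} and the proof of \cite[Lem. 10]{SS}.

Let $s_{ij}$ be the transposition of $i<j$, and let $\epsilon_i$ be the $i$th unit vector. The Bruhat order $\prec$ on $\cC_n$ is the partial order generated by
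\begin{equation}\label{Bruhat}
s_{ij}\eta\prec\eta\ \text{ if }\eta_i>\eta_j,\qquad\quad s_{ij}\eta-\epsilon_i+\epsilon_j\prec\eta\ \text{ if }\eta_j>\eta_i+1 .
\end{equation}
The polynomial $E_\eta-x^\eta$ is a linear combination of monomials $x^\zeta$ with $\zeta\prec\eta$. See \cite[\S2.1]{HHL}, where the variables and the parts are numbered in the opposite order.

For a box $s=(i,j)$ of $\eta$, so $1\leq j\leq\eta_i$, put $a(s):=\eta_i-j$ and
\[
l(s):=\#\{k>i\mid j\leq\eta_k\leq\eta_i\}+\#\{k<i\mid j\leq\eta_k+1\leq\eta_i\}.
\]
Set $d_\eta:=\prod_s(1-Q^{a(s)+1}T^{l(s)+1})$ and $d'_\eta:=\prod_s(1-Q^{a(s)+1}T^{l(s)})$. The coefficients of $d_\eta E_\eta$ lie in $\Z[Q,T]$, see \cite{KnInt}. The Cauchy formula of Mimachi and Noumi \cite{MN} reads
\begin{equation}\label{MN}
\prod_{i,j}\frac{(QTx_iy_j;Q)_\infty}{(Qx_iy_j;Q)_\infty}\prod_i\frac{1}{1-x_iy_i}\prod_{i>j}\frac{1-Tx_iy_j}{1-x_iy_j}
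=\sum_{\eta\in\cC_n}\frac{d_\eta}{d'_\eta}\,E_\eta(x)E_\eta^\circ(y).
\end{equation}
In \cite{MN} the roles of $E_\eta$ and $E^\circ_\eta$ are interchanged.

Knop's extra vanishing theorem \cite[Thm. 4.5]{Kn} says that $G_\eta(\sv{\zeta})=0$ unless there is a $\pi\in S_n$ such that for all $i$,
\begin{equation}\label{Knoporder}
\eta_i<\zeta_{\pi(i)}\ \text{ if } i<\pi(i),\qquad\quad \eta_i\leq\zeta_{\pi(i)}\ \text{ if } i\geq\pi(i).
\end{equation}
Furthermore $G_\eta(\sv{\eta})\neq0$. Sahi's evaluation formula \cite[Thm. 1.1]{S-bin} is $G_\eta(a\tau)=E_\eta(\tau)\phi_\eta(a)$, where
\begin{equation}\label{eval}
\phi_\eta(a):=\prod_{i=1}^n\prod_{m=0}^{\eta_i-1}\bigl(a-Q^mT^{-k_i(\eta)}\bigr)
\end{equation}
and $E_\eta(\tau)\neq0$. We use the normalization $L_\eta:=G_\eta/E_\eta(\tau)$. A limit of the dual binomial formula of Lascoux, Rains and Warnaar \cite[\S4]{LRW} gives
\begin{equation}\label{LRW}
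\frac{E_\gamma(x)}{E_\gamma(\tau)}=\sum_{\eta\in\cC_n}\frac{L_\eta(\sv{\gamma})}{L_\eta(\sv{\eta})}\,L_\eta(x).
\end{equation}
Finally, with $\widetilde{\eta}:=T^{1-n}w_0\sv{\eta}^{-1}$, the duality \cite[Thm. B]{SS} states that
\begin{equation}\label{SS}
\frac{L_\gamma(a\widetilde{\eta})}{\phi_\gamma(a)}=\frac{L_\eta(a\widetilde{\gamma})}{\phi_\eta(a)}\qquad(\gamma,\eta\in\cC_n).
\end{equation}

\section{Divided differences and $r$-quotients}\label{sec:div}

We call the intervals $B_c:=\{i\mid c_i=c\}$ \emph{blocks}. For $\eta\in\cC_n$ define $\beta(\eta)\in\cC_n$ by $\beta(\eta)_i:=r\eta_i+c_i$. We say that $\eta$ is \emph{regular} if its entries within each block are distinct, or equivalently, if all entries of $\beta(\eta)$ are distinct. In that case $\beta(\eta)$ is a rearrangement of $(\lambda_j+n-j)_j$ for a unique $\lambda=\lambda(\eta)\in\cP_\bn$. This identifies $\cP_\bn$ with the set of regular $W$-orbits in $\cC_n$, and $\gamma(\lambda)$ is the element of the orbit that increases along each block.

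The core $\kappa$ corresponds to the composition $\delta$ that equals $(0,1,\ldots,n_c-1)$ on $B_c$. The component $\lambda^{(c)}$ of the $r$-quotient is the restriction of $\gamma(\lambda)-\delta$ to $B_c$, read backwards. It does not change when $\bn$ is replaced by $\bn+(1^r)$. We have $\partial x^\eta=0$ if $\eta$ is not regular, and by the bialternant formula
\begin{equation}\label{bialternant}
\partial x^{w\gamma(\lambda)}=(-1)^{\ell(w)}q^{-e(\lambda)}\bs_\lambda(z)\qquad(w\in W).
\end{equation}

\begin{lem}\label{LEMnodes}
Let $\eta$ be regular and $\lambda=\lambda(\eta)$. If $\beta(\eta)_i=\lambda_j+n-j$, then $k_i(\eta)=j-1$ and
\[
q^{c_i+1-n}\sv{\eta}_i=q^{\lambda_j}t^{1-j}.
\]
In particular $\sv{w\eta}=w\sv{\eta}$ and $\phi_{w\eta}=\phi_\eta$ for $w\in W$, and the value of $f\in\Lambda_\bn$ at $x=\sv{\eta}$ is $f(\overline{\lambda})$.
\end{lem}
\begin{proof}
Write $\beta=\beta(\eta)$ and let $k\neq i$. If $\eta_k\neq\eta_i$, then $\beta_k>\beta_i$ if and only if $\eta_k>\eta_i$. If $\eta_k=\eta_i$, then $c_k\neq c_i$, and $\beta_k>\beta_i$ if and only if $k<i$. Hence $k_i(\eta)=\#\{k\mid\beta_k>\beta_i\}=j-1$. It follows that $q^{c_i}\sv{\eta}_i=q^{\beta_i}(t/q)^{1-j}=q^{n-1}q^{\lambda_j}t^{1-j}$.
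\end{proof}

For $\lambda\in\cP_\bn$ put $\widehat{P}_\lambda(z):=q^{e(\lambda)}\partial E_{\gamma(\lambda)}(x)$.

\begin{lem}\label{LEMtriangular}
We have $\widehat{P}_\lambda\in\bs_\lambda+\sum_{\mu\in\cP_\bn,\,\mu<\lambda}\F\,\bs_\mu$.
\end{lem}
\begin{proof}
Let $\zeta\prec\eta$ be one of the relations \eqref{Bruhat}. Then $\beta(\zeta)$ and $\beta(\eta)$ differ only in the positions $i<j$, and they have the same sum. The entry $\beta(\zeta)_i$ is $r\eta_j+c_i$ in the first case and $r(\eta_j-1)+c_i$ in the second. Since $0\leq c_i-c_j<r$, it lies weakly between $\beta(\eta)_i$ and $\beta(\eta)_j$ in both cases. So the decreasing rearrangement of $\beta(\zeta)$ is dominated by that of $\beta(\eta)$.

By transitivity, every regular $\zeta\preceq\gamma(\lambda)$ satisfies $\lambda(\zeta)\leq\lambda$. If equality holds then $\zeta\in W\gamma(\lambda)$. By the first relation in \eqref{Bruhat}, $\gamma(\lambda)$ is the least element of this orbit, so $\zeta=\gamma(\lambda)$. Now apply \eqref{bialternant} to the monomial expansion of $E_{\gamma(\lambda)}$.
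\end{proof}

Set
\[
V_T(x):=\prod_{i<j,\ c_i=c_j}(Tx_j-x_i).
\]
Then $\partial V_T$ is a constant. It is nonzero, because it equals $|W|$ at $T=1$. If $\eta$ is regular, the ratio of two coordinates of $\sv{\eta}$ in the same block involves a nonzero power of $Q$. Hence $V$ and $V_T$ do not vanish at $\sv{\eta}$.

\begin{lem}\label{LEMorbit}
Let $F$ be $E$ or $G$, and let $\eta\in\cC_n$.
\begin{enumerate}
\item[{\bf 1.}] If $\eta$ is not regular then $\partial F_\eta=0$.
\item[{\bf 2.}] If $\eta$ is regular then $\partial F_\eta/\bigl(E_\eta(\tau)V_T(\sv{\eta})\bigr)$ depends only on the orbit $W\eta$.
\item[{\bf 3.}] If $\eta$ is regular then
\[
\sum_{w\in W}(-1)^{\ell(w)}L_{w\eta}=\frac{V(\sv{\eta})}{V_T(\sv{\eta})}\,V_T\,\partial L_\eta .
\]
\end{enumerate}
\end{lem}
\begin{proof}
Let $s_i\in W$. The image of $H_i+1$ lies in the kernel of $H_i-T$, which consists of the $s_i$-invariants. Hence $\partial H_i=-\partial$. Also $(H_if)(\tau)=Tf(\tau)$, because $\tau_i=T\tau_{i+1}$. For $\eta_i<\eta_{i+1}$, formula \eqref{intertwiner} therefore gives
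\begin{equation}\label{swap}
\partial F_{s_i\eta}=\frac{u-T}{1-u}\,\partial F_\eta,\qquad\quad E_{s_i\eta}(\tau)=\frac{1-Tu}{1-u}\,E_\eta(\tau).
\end{equation}
Both factors are nonzero.

{\bf 1.} By \eqref{swap} we may sort the blocks of $\eta$. Then $F_\eta$ is invariant under some $s_i\in W$, so $\partial$ annihilates it.

{\bf 2.} This follows from \eqref{swap} and $V_T(\sv{s_i\eta})/V_T(\sv{\eta})=(u-T)/(1-Tu)$.

{\bf 3.} Denote the left hand side by $S$. By \eqref{intertwiner} and \eqref{swap} we have
\[
L_{s_i\zeta}-L_\zeta=\frac{1-u}{1-Tu}(H_i-T)L_\zeta\qquad(\zeta\in W\eta,\ \zeta_i<\zeta_{i+1}),
\]
now with $u=\sv{\zeta}_{i+1}/\sv{\zeta}_i$. So $S$ lies in the image of $H_i-T$, and thus $S/(Tx_{i+1}-x_i)$ is $s_i$-invariant. The quotient $V_T/(Tx_{i+1}-x_i)$ is $s_i$-invariant as well. Hence $S/V_T$ is a $W$-invariant rational function, and it equals $\partial S/\partial V_T$. By part 2,
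\[
\partial S=\frac{\partial L_\eta}{V_T(\sv{\eta})}\sum_{w\in W}(-1)^{\ell(w)}V_T(w\sv{\eta})=\frac{V(\sv{\eta})}{V_T(\sv{\eta})}\,(\partial V_T)\,\partial L_\eta .\qedhere
\]
\end{proof}

\section{The Cauchy kernel}

Write $[m]\in\{0,\ldots,r-1\}$ for the residue of $m$ modulo $r$. Since $\sigma^r=1$, we have
\[
\frac{1-t^k\sigma}{1-q^k\sigma}\,p_k^{(c')}=\sum_{c}\frac{q^{k[c'-c]}-t^kq^{k[c'-c-1]}}{1-q^{kr}}\,p_k^{(c)} .
\]
Apply $\Omega^{-1}\otimes1$ to the Cauchy identity
$\sum_\lambda\bs_\lambda\otimes\bs_\lambda=\exp\bigl(\sum_{k,c}p_k^{(c)}\otimes p_k^{(c)}/k\bigr)$,
and restrict to two sets $z,z'$ of coloured variables. The result is
\begin{equation}\label{Pi}
\Pi(z,z'):=\sum_\lambda(\Omega^{-1}\bs_\lambda)(z)\,\bs_\lambda(z')
=\prod_{i,j=1}^n\frac{(tq^{[c_j-c_i-1]}z_iz'_j;q^r)_\infty}{(q^{[c_j-c_i]}z_iz'_j;q^r)_\infty}.
\end{equation}
The key observation is that $\Pi$ is a double divided difference of the kernel \eqref{MN}.

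\begin{prop}\label{PROPcauchy}
There are $b_\lambda\in\F$ such that
\[
\Pi(z,z')=\sum_{\lambda\in\cP_\bn}b_\lambda\,\widehat{P}_\lambda(z)\widehat{P}^\circ_\lambda(z').
\]
\end{prop}
\begin{proof}
Put $z'_j=q^{n-1-c_j}y_j$, so that $\widehat{P}_\lambda^\circ(z')=q^{-e(\lambda)}\partial E^\circ_{\gamma(\lambda)}(y)$. With $v=x_iy_j$ we have $z_iz_j'=q^{c_i-c_j}v$. The factor of \eqref{Pi} indexed by $(i,j)$ becomes
\begin{equation}\label{cases}
\frac{(Tv;Q)_\infty}{(v;Q)_\infty}\ \text{ if }c_i<c_j,\qquad
\frac{(QTv;Q)_\infty}{(v;Q)_\infty}\ \text{ if }c_i=c_j,\qquad
\frac{(QTv;Q)_\infty}{(Qv;Q)_\infty}\ \text{ if }c_i>c_j .
\end{equation}
The colours are weakly decreasing, so the left hand side of \eqref{MN} equals $\Pi\cdot N$ with
\[
N(x,y):=\prod_{i<j,\ c_i=c_j}(1-x_iy_j)(1-Tx_jy_i).
\]
The polynomial $N$ has degree less than $n_{c_i}$ in each of $x_i$ and $y_i$. Hence $C:=\partial_x\partial_yN$ does not depend on $x$ and $y$. At $T=0$ only the top degree term $\prod(-x_iy_j)$ of $N$ contributes, and it gives $C=1$. Thus $C\neq0$. Since $\Pi$ is $W$-invariant in $x$ and in $y$, applying $\partial_x\partial_y$ to \eqref{MN} yields
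\begin{equation}\label{doubledelta}
C\,\Pi=\sum_{\eta\in\cC_n}\frac{d_\eta}{d'_\eta}\,\partial E_\eta(x)\,\partial E_\eta^\circ(y).
\end{equation}
The proposition now follows from parts 1 and 2 of Lemma \ref{LEMorbit}.
\end{proof}

\begin{thm}\label{THMmain}
For every partition $\lambda$ with core $\kappa$ there is a unique $P_\lambda\in\Lambda$ satisfying \eqref{defP}. Its restriction to $\Lambda_\bn$ is $q^{e(\lambda)}\partial E_{\gamma(\lambda)}(x;Q,T)$ if $\lambda\in\cP_\bn$, and is zero otherwise.
\end{thm}
\begin{proof}
We work in the fixed degree $d=\|\lambda\|$.\\
{\bf Step 1: uniqueness.} The matrix of $\Omega$ in the basis $\{\bs_\mu\}$ specializes to the identity at $t=q$. So its principal submatrix indexed by $\{\mu\mid\mu<\lambda\}$ is invertible. This submatrix annihilates the difference of two solutions of \eqref{defP}.\\
{\bf Step 2: many variables.} Suppose that $n_c\geq d$ for all $c$. This can be arranged, without changing \eqref{defP}, by adding a multiple of $(1^r)$ to $\bn$. Then the restriction $\Lambda\to\Lambda_\bn$ is bijective in degree $d$, so we may view the $\widehat{P}_\mu$ of degree $d$ as elements of $\Lambda$. By \eqref{Pi} and Proposition \ref{PROPcauchy},
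\[
\sum_{\|\mu\|=d}\bs_\mu\otimes\bs_\mu=\sum_{\|\mu\|=d}b_\mu\,\Omega\widehat{P}_\mu\otimes\widehat{P}_\mu^\circ .
\]
Hence $\{b_\mu\Omega\widehat{P}_\mu\}$ and $\{\widehat{P}^\circ_\mu\}$ are dual bases for the bilinear form in which the $\bs_\mu$ are orthonormal. By Lemma \ref{LEMtriangular} the second basis is unitriangular with respect to dominance. So the first is unitriangular with respect to the opposite order:
\begin{equation}\label{upper}
b_\lambda\,\Omega\widehat{P}_\lambda\in\bs_\lambda+\sum_{\mu>\lambda}\F\,\bs_\mu .
\end{equation}
In particular $b_\lambda\neq0$, and $P_\lambda:=\widehat{P}_\lambda$ satisfies \eqref{defP}.\\
{\bf Step 3: arbitrary $\bn$.} A partition $\mu\in\cP_{\bn+(m^r)}$ has at most $n$ parts if and only if $0,1,\ldots,rm-1$ all occur among the numbers $\mu_j+n+rm-j$. This happens if and only if $\mu^{(c)}$ has at most $n_c$ parts for every $c$. So $\bs_\mu$ restricts to zero when $\mu\notin\cP_\bn$. If $\mu\leq\lambda$ then $\mu$ has at least as many parts as $\lambda$. Hence $P_\lambda$ restricts to zero when $\lambda\notin\cP_\bn$.

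Now restrict the expansion of Proposition \ref{PROPcauchy} from many variables to $\Lambda_\bn$. In degree $d$ this writes $\Pi$ as a sum of nonzero multiples of $P_\mu(z)P_\mu^\circ(z')$ with $\mu\in\cP_\bn$. Proposition \ref{PROPcauchy} for $\bn$ itself gives a second expansion. Each expansion factors the matrix of $\Pi$, in the basis $\bs_\mu(z)\bs_\nu(z')$, into a unitriangular matrix, a diagonal matrix and an oppositely unitriangular matrix. The first expansion shows that the matrix is invertible, so such a factorization is unique. Therefore $P_\lambda(z)=\widehat{P}_\lambda(z)$.
\end{proof}

\begin{eg}
Let $r=2$ and $\bn=(2,1)$. Then $(c_1,c_2,c_3)=(1,0,0)$ and the core is empty. For $\lambda=(2)$ we have $\gamma(\lambda)=(0,0,2)$ and
\[
E_{(0,0,2)}=x_3^2+\frac{Q(1-T)}{1-QT}(x_1+x_2)x_3 .
\]
Taking the divided difference in $x_2,x_3$ gives $P_{(2)}=z_2+z_3+\frac{q-t}{1-qt}z_1$. This is a multiple of $\Omega^{-1}p_1^{(0)}$, as \eqref{defP} requires.
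\end{eg}

\section{Wreath interpolation polynomials}

For $\lambda\in\cP_\bn$ we define $R_\lambda(z):=q^{e(\lambda)}\partial G_{\gamma(\lambda)}(x)\in\Lambda_\bn$. By Theorem \ref{THMmain} it has degree $\|\lambda\|$ and top homogeneous part $P_\lambda(z)$. In particular $R_\kappa=1$.

\begin{thm}\label{THMinterp}
Let $\lambda,\mu\in\cP_\bn$. Then $R_\lambda(\overline{\lambda})\neq0$, and $R_\lambda(\overline{\mu})=0$ unless $\lambda\subseteq\mu$. If $f\in\Lambda_\bn$ has degree at most $\|\lambda\|$ and vanishes at $\overline{\nu}$ for all $\nu\in\cP_\bn\setminus\{\lambda\}$ with $|\nu|\leq|\lambda|$, then $f$ is a multiple of $R_\lambda$.
\end{thm}
\begin{proof}
Put $\gamma=\gamma(\lambda)$ and $\eta=\gamma(\mu)$. By Lemma \ref{LEMnodes},
\[
R_\lambda(\overline{\mu})=\frac{q^{e(\lambda)}}{V(\sv{\eta})}\sum_{w\in W}(-1)^{\ell(w)}G_\gamma(\sv{w\eta}).
\]
If $\mu=\lambda$, exactly one term of the sum is nonzero. In general, suppose that the term with $\zeta=w\eta$ is nonzero, and choose $\pi$ as in \eqref{Knoporder} for the pair $\gamma,\zeta$. If $i\geq\pi(i)$ then $\gamma_i\leq\zeta_{\pi(i)}$ and $c_i\leq c_{\pi(i)}$. If $i<\pi(i)$ then $\gamma_i<\zeta_{\pi(i)}$. In both cases $\beta(\gamma)_i\leq\beta(\zeta)_{\pi(i)}$. The decreasing rearrangements then also satisfy these inequalities, which means that $\lambda\subseteq\mu$.

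The $R_\nu$ with $\|\nu\|\leq\|\lambda\|$ form a basis of the elements of $\Lambda_\bn$ of degree at most $\|\lambda\|$. The matrix of their values at the corresponding points is triangular with nonzero diagonal. This proves the last claim.
\end{proof}

\begin{thm}[Binomial formula]\label{THMbinom}
For $\lambda\in\cP_\bn$ we have $P_\lambda(\overline{\kappa})\neq0$ and
\[
\frac{P_\lambda(z)}{P_\lambda(\overline{\kappa})}=\sum_{\mu\in\cP_\bn}\frac{R_\mu(\overline{\lambda})\,R_\mu(z)}{R_\mu(\overline{\mu})\,P_\mu(\overline{\kappa})}.
\]
\end{thm}
\begin{proof}
Put $m_\mu:=q^{e(\mu)}E_{\gamma(\mu)}(\tau)V_T(\sv{\gamma(\mu)})$, which is nonzero. By part 2 of Lemma \ref{LEMorbit} we have $\partial L_\eta=V_T(\sv{\eta})R_\mu/m_\mu$ for $\eta\in W\gamma(\mu)$. Furthermore
\[
\sum_{\eta\in W\gamma(\mu)}V_T(\sv{\eta})\frac{L_\eta(x)}{L_\eta(\sv{\eta})}=V_T(x)\frac{R_\mu(z)}{R_\mu(\overline{\mu})}.
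\]
Indeed, by part 3 of Lemma \ref{LEMorbit} both sides lie in the span of the $L_\eta$ with $\eta\in W\gamma(\mu)$, and they agree at the corresponding points $\sv{\eta}$.

Now apply $\partial$ to \eqref{LRW} with $\gamma=\gamma(\lambda)$, and collect the terms of each regular orbit. After division by $V_T(\sv{\gamma})$ we obtain
\[
\frac{P_\lambda(z)}{m_\lambda}=\sum_{\mu\in\cP_\bn}\frac{R_\mu(\overline{\lambda})}{R_\mu(\overline{\mu})}\,\frac{R_\mu(z)}{m_\mu}.
\]
At $z=\overline{\kappa}$ only the term $\mu=\kappa$ survives. Hence $P_\lambda(\overline{\kappa})=m_\lambda/m_\kappa$ for all $\lambda$, and the formula follows.
\end{proof}

\begin{rema}
The formula shows that $P_\lambda(\overline{\nu})/P_\lambda(\overline{\kappa})$ is symmetric in $\lambda,\nu\in\cP_\bn$. Compare with the reciprocity results of \cite{RW}.
\end{rema}

\section{Duality of the wreath interpolation polynomials}

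We mark the objects attached to $\bn^*$ by a star. Thus $c^*_{n+1-i}=r-1-c_i$ and $W^*=w_0Ww_0$. We write $(j,i)$ for the box of a partition in row $j$ and column $i$.

\begin{thm}[Duality]\label{THMduality}
For $\lambda\in\cP_\bn$ and $\mu\in\cP_{\bn^*}$ we have
\begin{equation}\label{duality}
\frac{R_\lambda(a/\overline{\mu})}{R_\lambda(a/\overline{\kappa^*})}=\frac{R_\mu(a/\overline{\lambda})}{R_\mu(a/\overline{\kappa})}.
\end{equation}
The denominators are nonzero, and
\begin{equation}\label{wreatheval}
R_\lambda(a/\overline{\kappa^*})=P_\lambda(1/\overline{\kappa^*})\prod_{\substack{(j,i)\in\lambda/\kappa\\ r\,\mid\, n+i-j}}\bigl(a-q^{i-1}t^{2-j-n}\bigr).
\end{equation}
\end{thm}
\begin{proof}
Put $\gamma=\gamma(\lambda)$, $\eta=\gamma^*(\mu)$ and $a_0:=q^{n-r}t^{n-1}a$. By Lemma \ref{LEMnodes} we have $\sv{\eta}_{n+1-i}=q^{n-r+c_i}\overline{\mu}_j$, where $j$ is the row of $\mu$ that corresponds to the position $n+1-i$. At the point $x=a_0\widetilde{\eta}$ we therefore get
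\[
z_i=q^{c_i+1-n}a_0T^{1-n}\sv{\eta}_{n+1-i}^{-1}=a/\overline{\mu}_j .
\]
So the value of $f\in\Lambda_\bn$ at $x=a_0\widetilde{\eta}$ is $f(a/\overline{\mu})$. In the same way, the value of $f\in\Lambda_{\bn^*}$ at $x=a_0\widetilde{\gamma}$ is $f(a/\overline{\lambda})$.

For $w\in W^*$ we have $\widetilde{w\eta}=(w_0ww_0)\widetilde{\eta}$. Using first the definition of $\partial$, then \eqref{SS}, and then part 3 of Lemma \ref{LEMorbit} for $\bn^*$, we find
\begin{align*}
V(a_0\widetilde{\eta})\,(\partial L_\gamma)(a_0\widetilde{\eta})
&=\sum_{w\in W^*}(-1)^{\ell(w)}L_\gamma(a_0\widetilde{w\eta})\\
&=\frac{\phi_\gamma(a_0)}{\phi_\eta(a_0)}\sum_{w\in W^*}(-1)^{\ell(w)}L_{w\eta}(a_0\widetilde{\gamma})\\
&=\frac{\phi_\gamma(a_0)}{\phi_\eta(a_0)}\,\frac{V^*(\sv{\eta})}{V_T^*(\sv{\eta})}\,V_T^*(a_0\widetilde{\gamma})\,(\partial^*L_\eta)(a_0\widetilde{\gamma}).
\end{align*}
The values of $V$, $V^*$ and $V_T^*$ that occur here are nonzero by regularity, and $V$ and $V_T^*$ are homogeneous of the same degree. Hence
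\[
R_\lambda(a/\overline{\mu})=u_\lambda v_\mu R_\mu(a/\overline{\lambda}),
\]
where $v_\mu\in\F(a)^\times$ does not depend on $\lambda$, and $u_\lambda\in\F^\times\phi_\gamma(a_0)$ does not depend on $\mu$.

Setting $\mu=\kappa^*$ gives $R_\lambda(a/\overline{\kappa^*})=u_\lambda v_{\kappa^*}$, and in particular $u_\kappa v_{\kappa^*}=1$. Setting $\lambda=\kappa$ gives $u_\kappa v_\mu R_\mu(a/\overline{\kappa})=1$. Together these identities prove \eqref{duality}.

They also show that $R_\lambda(a/\overline{\kappa^*})$ is an $\F$-multiple of $\phi_\gamma(a_0)/\phi_\delta(a_0)$. By \eqref{eval} and Lemma \ref{LEMnodes}, row $j$ of $\lambda$ contributes to $\phi_\gamma(a_0)$ the factors $a_0-Q^mT^{1-j}$ with $0<r(m+1)\leq\lambda_j+n-j$. Writing $r(m+1)=n+i-j$, such a factor is proportional to $a-q^{i-1}t^{2-j-n}$. Division by $\phi_\delta(a_0)$ leaves the factors with $\kappa_j<i\leq\lambda_j$. There are $|\gamma|-|\delta|=\|\lambda\|$ of them, and comparing the coefficients of $a^{\|\lambda\|}$ gives \eqref{wreatheval}.
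\end{proof}

\section{Some applications}\label{sec:app}

\subsection{Cherednik operators}
Let $Y=(Y_1,\ldots,Y_n)$ be the Cherednik operators, so that $Y_iE_\eta=\sv{\eta}_iE_\eta$. They are denoted $\xi_i^{-1}$ in \cite[\S2]{SS}. For $f\in\Lambda_\bn$ we obtain an operator $f(Y)$ by substituting $x_i=Y_i$.

\begin{prop}
The operators $D_f(g):=\partial\bigl(f(Y)(x^\delta g)\bigr)$ on $\Lambda_\bn$ satisfy
\[
D_fP_\lambda=f(\overline{\lambda})P_\lambda\qquad(f\in\Lambda_\bn,\ \lambda\in\cP_\bn).
\]
In particular they commute.
\end{prop}
\begin{proof}
Let $D$ be the operator on $\Lambda_\bn$ defined by $DP_\lambda=f(\overline{\lambda})P_\lambda$. By Lemma \ref{LEMnodes}, Lemma \ref{LEMorbit} and Theorem \ref{THMmain}, the maps $\partial\circ f(Y)$ and $D\circ\partial$ agree on every $E_\eta$. So they are equal. Apply both to $x^\delta g$ and use $\partial(x^\delta g)=g$.
\end{proof}

When $f$ is an elementary symmetric polynomial in the variables of one colour, these are the eigenvalues of the wreath Macdonald operators of \cite{OSW}, up to conventions. So those operators come from the double affine Hecke algebra of $\mathrm{GL}_n$ with parameters $(q^r,t/q)$.

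\subsection{Orthogonality on the torus}
Define the weight
\[
\Delta(z):=\prod_{i\neq j}\frac{(q^{[c_j-c_i]}z_i/z_j;q^r)_\infty}{(tq^{[c_j-c_i-1]}z_i/z_j;q^r)_\infty}.
\]
By \eqref{cases} it is a power series in $Q$ and $T$ whose coefficients are Laurent polynomials in $x$. We write $\mathrm{CT}$ for the constant term in $x$.

\begin{prop}
For distinct $\lambda,\mu\in\cP_\bn$ we have
\[
\mathrm{CT}\bigl(P_\lambda(z;q,t)\,P_\mu(z^{-1};q^{-1},t^{-1})\,\Delta(z)\bigr)=0.
\]
\end{prop}
\begin{proof}
The orthogonality of the non-symmetric Macdonald polynomials \cite{Ch,MacAHA} states that $\mathrm{CT}\bigl(E_\eta(x)E^\circ_\zeta(x^{-1})\Delta_0(x)\bigr)=0$ for $\eta\neq\zeta$, where
\[
\Delta_0(x):=\prod_{i<j}\frac{(x_j/x_i;Q)_\infty(Qx_i/x_j;Q)_\infty}{(Tx_j/x_i;Q)_\infty(QTx_i/x_j;Q)_\infty}.
\]
Taking top homogeneous parts in part 3 of Lemma \ref{LEMorbit} shows that $V_TP_\lambda$ lies in the span of the $E_\eta$ with $\eta\in W\gamma(\lambda)$. So $V_TP_\lambda$ and $V_TP_\mu$ are orthogonal with respect to $\Delta_0$. By \eqref{cases},
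\[
V_T(x)V_T^\circ(x^{-1})\Delta_0(x)=T^{-|\delta|}\,\frac{V_T(x)}{V(x)}\,\Delta(z).
\]
Averaging over $W$ does not change constant terms, and it replaces $V_T/V$ by the nonzero constant $\partial V_T/|W|$.
\end{proof}

\subsection{A combinatorial formula}
The formula of Haglund, Haiman and Loehr \cite[Thm. 3.5.1]{HHL} reads $E_\gamma=\sum_{\mathsf{f}}\mathrm{wt}(\mathsf{f})\,x^{\eta(\mathsf{f})}$. The sum is over the non-attacking fillings $\mathsf{f}$ of the column diagram of $w_0\gamma$, and $\eta(\mathsf{f})_i$ is the number of entries equal to $n+1-i$. With the statistics defined in \cite{HHL}, the weight is
\[
\mathrm{wt}(\mathsf{f})=Q^{\mathrm{maj}(\mathsf{f})}T^{\mathrm{coinv}(\mathsf{f})}\prod_s\frac{1-T}{1-Q^{\mathrm{leg}(s)+1}T^{\mathrm{arm}(s)+1}},
\]
where $s$ runs over the boxes whose entry differs from the one below it in the augmented diagram. Theorem \ref{THMmain} and \eqref{bialternant} immediately give the following.

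\begin{cor}
For $\lambda,\mu\in\cP_\bn$, the coefficient of $\bs_\mu$ in $P_\lambda$ is
\[
q^{e(\lambda)-e(\mu)}\sum_{w\in W}(-1)^{\ell(w)}\sum_{\mathsf{f}:\ \eta(\mathsf{f})=w\gamma(\mu)}\mathrm{wt}(\mathsf{f}),
\]
where $\mathsf{f}$ runs over the non-attacking fillings of $w_0\gamma(\lambda)$.
\end{cor}

\subsection{Norms and integrality}
The results in this subsection are known from the geometric and toroidal approaches, see \cite{BF,OS,RW}. We include them because Theorem \ref{THMmain} makes their proofs elementary. With $a_\lambda(s)$ and $l_\lambda(s)$ the usual arm and leg of a box, put
\[
h_\lambda:=\prod_s\bigl(1-q^{a_\lambda(s)}t^{l_\lambda(s)+1}\bigr),\qquad
h'_\lambda:=\prod_s\bigl(1-q^{a_\lambda(s)+1}t^{l_\lambda(s)}\bigr).
\]
Both products are over the boxes of $\lambda$ whose hook length is divisible by $r$.

\begin{prop}\label{PROPintegral}
The coefficient in Proposition \ref{PROPcauchy} is $b_\lambda=h_\lambda/h'_\lambda$. The Schur coefficients of $h_\lambda P_\lambda$ lie in $\Z[q^{\pm1},t^{\pm1}]$.
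\end{prop}
\begin{proof}
Let $\eta\in W\gamma(\lambda)$, and call the entries of $\beta(\eta)$ \emph{beads}. A box $s=(i,m+1)$ of $\eta$ corresponds to the bead $r\eta_i+c_i$ together with the lower position $rm+c_i$. By its definition, $l(s)$ is the number of beads strictly between these two positions, increased by one if the lower position holds a bead $\beta(\eta)_k$ with $k<i$.

If the lower position is empty, the pair corresponds to a box of $\lambda$ with hook length $r(a(s)+1)$ and leg $l(s)$. These boxes contribute exactly $h_\lambda$ to $d_\eta$ and $h'_\lambda$ to $d'_\eta$. If the lower position holds $\beta(\eta)_k$, put $u=\sv{\eta}_i/\sv{\eta}_k$. The contributions to $d_\eta$ and $d'_\eta$ are then $1-Tu$ and $1-u$ if $k<i$, and $1-u$ and $1-u/T$ if $k>i$. By \eqref{swap}, $\partial E_\eta$ is $\partial E_{\gamma(\lambda)}$ times the product of $(u-T)/(1-u)$ over the pairs with $k>i$. With $\gamma=\gamma(\lambda)$ we conclude that
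\begin{align}
\frac{d_\eta}{d'_\eta}\,\partial E_\eta(x)\,\partial E^\circ_\eta(y)&=\frac{h_\lambda}{h'_\lambda}\,\frac{V_T(\sv{\eta})}{V(\sv{\eta})}\,\partial E_\gamma(x)\,\partial E^\circ_\gamma(y),\label{first}\\
\partial(d_\eta E_\eta)&=(\text{unit})\cdot V_T(\sv{\eta})\,h_\lambda\,\partial E_\gamma,\label{second}
\end{align}
where the unit is taken in $A:=\Z[Q^{\pm1},T^{\pm1}]$. Summing \eqref{first} over the orbit in \eqref{doubledelta} gives $Cb_\lambda=(\partial V_T)h_\lambda/h_\lambda'$. The case $\lambda=\kappa$ shows that $C=\partial V_T$, which proves the first claim.

The left hand side of \eqref{second} has coefficients in the unique factorization domain $A$. So it suffices to find, for each prime element $\varpi\in A$, an $\eta\in W\gamma$ such that $\varpi$ does not divide $V_T(\sv{\eta})$. For two coordinates $v,v'$ of $\sv{\gamma}$ in the same block, draw an arrow $v'\to v$ if $\varpi$ divides $Tv'-v$. If there is any arrow, then $\varpi$ divides a binomial $1-Q^mT^{m'}$ with $m\neq0$. In that case $T$ is not a root of unity modulo $\varpi$, so the arrows form no oriented cycle. Order each block so that $v'$ precedes $v$ whenever $v'\to v$. The resulting $\eta$ has the required property.
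\end{proof}

Let $\Psi_u$ be the automorphism $p_k^{(c)}\mapsto(1-u^k\sigma)p_k^{(c)}$ of $\Lambda$, so that $\Omega=\Psi_q\Psi_t^{-1}$. Up to normalization and conventions, Haiman's modified wreath Macdonald polynomial is $\widetilde{H}_\lambda:=\Psi_t^{-1}(h_\lambda P_\lambda)$. Its Schur coefficients are the wreath Kostka coefficients.

\begin{cor}
The Schur coefficients of $\widetilde{H}_\lambda$ lie in $\Z[q^{\pm1},t^{\pm1}]$.
\end{cor}
\begin{proof}
Conjugation of partitions reverses dominance. On $r$-quotients it conjugates the components and reflects the colours. So there is an involutive automorphism $\theta$ of $\Lambda$ with $\theta\bs_\mu=\bs_{\mu'}$, and it conjugates $\sigma$ to $\sigma^{-1}$. In each degree, $\theta\Omega^{-1}\theta$ is then a scalar multiple of the automorphism $\Omega$ with parameters $(t^{-1},q^{-1})$. By \eqref{upper} and uniqueness, $\theta(b_\lambda\Omega P_\lambda)=P_{\lambda'}(\,\cdot\,;t^{-1},q^{-1})$. Hence
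\[
\widetilde{H}_\lambda=\Psi_t^{-1}(h_\lambda P_\lambda)=\Psi_q^{-1}\theta\bigl(h'_\lambda P_{\lambda'}(\,\cdot\,;t^{-1},q^{-1})\bigr).
\]
By Proposition \ref{PROPintegral} both arguments have Schur coefficients in $\Z[q^{\pm1},t^{\pm1}]$. The matrix entries of $\Psi_u^{-1}$ lie in $\mathbb{Q}(u)\cap\Z[[u]]$. So the coefficients of $\widetilde{H}_\lambda$ lie in $\mathbb{Q}(t)[q^{\pm1}]\cap\mathbb{Q}(q)[t^{\pm1}]=\mathbb{Q}[q^{\pm1},t^{\pm1}]$, and their expansions in $t$ have integer coefficients.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BDF} T.H. Baker, C.F. Dunkl, P.J. Forrester, {\it Polynomial eigenfunctions of the Calogero--Sutherland--Moser models with exchange terms}, in: Calogero--Moser--Sutherland Models, CRM Ser. Math. Phys., Springer (2000), 37--51.
\bibitem{Ba} W. Baratta, {\it Some properties of Macdonald polynomials with prescribed symmetry}, Kyushu J. Math. {\bf 64} (2010), 323--343.
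\bibitem{BF} R. Bezrukavnikov, M. Finkelberg, {\it Wreath Macdonald polynomials and the categorical McKay correspondence} (with an appendix by V. Vologodsky), Camb. J. Math. {\bf 2} (2014), 163--190.
\bibitem{Ch} I. Cherednik, {\it Nonsymmetric Macdonald polynomials}, Int. Math. Res. Not. {\bf 1995}, no. 10, 483--515.
\bibitem{HHL} J. Haglund, M. Haiman, N. Loehr, {\it A combinatorial formula for nonsymmetric Macdonald polynomials}, Amer. J. Math. {\bf 130} (2008), 359--383.
\bibitem{Ha} M. Haiman, {\it Combinatorics, symmetric functions, and Hilbert schemes}, in: Current Developments in Mathematics 2002, Int. Press (2003), 39--111.
\bibitem{KnInt} F. Knop, {\it Integrality of two variable Kostka functions}, J. Reine Angew. Math. {\bf 482} (1997), 177--189.
\bibitem{Kn} F. Knop, {\it Symmetric and non-symmetric quantum Capelli polynomials}, Comment. Math. Helv. {\bf 72} (1997), 84--100.
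\bibitem{LRW} A. Lascoux, E.M. Rains, S.O. Warnaar, {\it Nonsymmetric interpolation Macdonald polynomials and $\mathfrak{gl}_n$ basic hypergeometric series}, Transform. Groups {\bf 14} (2009), 613--647.
\bibitem{MacAHA} I.G. Macdonald, {\it Affine Hecke algebras and orthogonal polynomials}, Cambridge Tracts in Math. {\bf 157}, Cambridge Univ. Press (2003).
\bibitem{Mar} D. Marshall, {\it Symmetric and nonsymmetric Macdonald polynomials}, Ann. Comb. {\bf 3} (1999), 385--415.
\bibitem{MN} K. Mimachi, M. Noumi, {\it A reproducing kernel for nonsymmetric Macdonald polynomials}, Duke Math. J. {\bf 91} (1998), 621--634.
\bibitem{Na} K. Nagao, {\it K-theory of quiver varieties, $q$-Fock space and nonsymmetric Macdonald polynomials}, Osaka J. Math. {\bf 46} (2009), 877--907.
\bibitem{Ok} A. Okounkov, {\it Binomial formula for Macdonald polynomials and applications}, Math. Res. Lett. {\bf 4} (1997), 533--553.
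\bibitem{OS} D. Orr, M. Shimozono, {\it Wreath Macdonald polynomials, a survey}, arXiv:2308.12166.
\bibitem{OSW} D. Orr, M. Shimozono, J.J. Wen, {\it Wreath Macdonald operators}, arXiv:2211.03851.
\bibitem{RW} M. Romero, J.J. Wen, {\it Tesler identities for wreath Macdonald polynomials}, preprint (2025).
\bibitem{S-int} S. Sahi, {\it Interpolation, integrality, and a generalization of Macdonald's polynomials}, Int. Math. Res. Not. {\bf 1996}, no. 10, 457--471.
\bibitem{S-bin} S. Sahi, {\it The binomial formula for nonsymmetric Macdonald polynomials}, Duke Math. J. {\bf 94} (1998), 465--477.
\bibitem{SS} S. Sahi, J. Stokman, {\it Some remarks on non-symmetric interpolation Macdonald polynomials}, arXiv:1901.04852.
\bibitem{TU} K. Takemura, D. Uglov, {\it Level-$0$ action of $U_q(\widehat{\mathfrak{sl}}_n)$ on the $q$-deformed Fock spaces}, Comm. Math. Phys. {\bf 190} (1998), 549--583.
\bibitem{Ug} D. Uglov, {\it Yangian Gelfand--Zetlin bases, $\mathfrak{gl}_N$-Jack polynomials and computation of dynamical correlation functions in the spin Calogero--Sutherland model}, Comm. Math. Phys. {\bf 191} (1998), 663--696.
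\bibitem{We} J.J. Wen, {\it Wreath Macdonald polynomials as eigenstates}, arXiv:1904.05015.
\end{thebibliography}
\end{document}
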